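# Exact thresholds for the multi-layer stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Zhang and Zhu located the computational threshold of the multi-layer stochastic block model up to logarithmic factors, and its statistical threshold up to order. We determine the threshold for polynomials of every growing degree, including its leading constant, and give recovery algorithms that work down to it. For $n$ nodes, $T$ layers and density $\rho$, the statistical threshold is $nT\rho=4$. For $1\ll D\ll T$, the degree-$D$ threshold is $n\rho\sqrt{TD}=4\sqrt{\mathrm e}$. Consistent recovery takes polynomial time whenever $n\rho\sqrt T$ is bounded away from zero. For $T$ a rational power of $n$, a reduction shows that this condition is necessary under a noisy XOR hypothesis.

## 1. Model and results

Let $n$ and $T$ be even, and fix a bias $\varepsilon\in(0,1)$. An *entry* is a pair $e=(\{i,j\},t)$ with $i\ne j$ in $[n]$ and $t\in[T]$. There are $N=\binom n2T$ entries.

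Let $\sigma\in\{\pm1\}^n$ and $\tau\in\{\pm1\}^T$ be independent and uniform among balanced (zero-sum) vectors, and put $x_e=\sigma_i\sigma_j\tau_t$. Under $P_x$ we observe independent variables
$$A_e\sim\mathrm{Ber}\big(\rho(1+\varepsilon x_e)\big).$$
The planted law $P$ averages over $x$. Under the null law $Q$, the $A_e$ are i.i.d. $\mathrm{Ber}(\rho)$. The model of Lei, Zhang and Zhu [1] is the case $\varepsilon=1/2$. We keep their standing assumption
$$T\to\infty,\qquad \rho\to0,\qquad n^2\rho\to\infty.$$

*Detection* means testing $P$ against $Q$ with total error tending to $0$. An estimator $\hat\sigma\in\{\pm1\}^n$ achieves *weak recovery* if $|\langle\hat\sigma,\sigma\rangle|\ge cn$ with probability tending to $1$, for a constant $c>0$. It achieves *consistent recovery* if $|\langle\hat\sigma,\sigma\rangle|/n\to1$ in probability. Algorithms are randomized and know the parameters, and time counts arithmetic operations.

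Let $L=dP/dQ$. Let $L^{\le D}$ be its projection in $L^2(Q)$ onto polynomials of degree at most $D$, and let $\|\cdot\|$ be the $L^2(Q)$ norm.

### Earlier results

For $\varepsilon=1/2$, the best bounds I know are the following.

- Detection is impossible if $nT\rho\to0$. Detection and consistent recovery are possible if $nT\rho\to\infty$ [1].
- Consistent recovery takes polynomial time if $n\rho\sqrt T\ge C\sqrt{\log n}$. This is due to Lei and Lin [2], in the form stated in [1].
- For $D=\log^{1.01}n$, the norm $\|L^{\le D}\|$ is bounded if $n\rho\sqrt T\le\frac12(\log n)^{-1.4}$. The exponent improves to $-1.01$ when $T\gg\log^{2.02}n$ [1].

Hardness by reduction is left open in [1]. Sharp constants are known in multi-layer models with boundedly many layers of known type [3, 4].

For tensor PCA and noisy XOR, trade-offs without logarithmic loss are known. See Kunisky, Wein and Bandeira [5], Li [6], Kothari and Xu [7], Mao [8], and Schmidhuber and Hastings [9]. These works treat tensors whose modes have equal size, and their upper and lower bounds differ by constant factors. The threshold below has no such gap, and it holds all the way to the statistical limit.

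### New results

Put
$$\theta=\frac{\varepsilon^2\rho}{1-\rho},\qquad\lambda=n\theta.$$
Let $B_m$ be a sum of $m$ independent uniform signs. For even $D$ define
$$M_D=(\mathbb E B_T^D)^{1/D},\qquad M_\infty=T.$$
Then $M_D$ is nondecreasing in $D$. Counting pairings gives
$$(D-1)!!\,(T-D/2)_+^{D/2}\le M_D^D\le(D-1)!!\,T^{D/2}.\tag{1}$$
In particular, $M_D\sim\sqrt{TD/\mathrm e}$ when $1\ll D\ll T$.

**Theorem 1.** Fix $\delta\in(0,1)$ and let $D=D_n\in\{2,4,\dots,\infty\}$.

**(a)** If $D\to\infty$ and $\lambda M_D\le1-\delta$, then $\|L^{\le D}-1\|\to0$.

**(b)** If $D\to\infty$ and $\lambda M_D\ge1+\delta$, then $\|L^{\le D}\|\to\infty$. Moreover, some polynomial $g$ of degree at most $D$ satisfies $\mathbb E_Qg^2\to0$ and $P(|g|\ge1)\to1$. If also $D=o(\sqrt n)$, some $f$ of degree at most $D$ satisfies $\mathbb E_Qf^2+\mathbb E_P(f-1)^2\to0$.

**(c)** If $\lambda M_D\ge1+\delta$, with $D$ bounded or not, then detection and weak recovery are possible in time
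$$\big(n\min\{T^D,2^T\}\big)^{O(1)}.$$
If also $nT\rho\to\infty$, so is consistent recovery.

Implied constants may depend on fixed parameters such as $\varepsilon$ and $\delta$, but never on $D$. Inequalities are asserted for large $n$.

**Corollary 2.** Let $\varepsilon=1/2$ and fix $\delta\in(0,1)$.

1. If $nT\rho\le4-\delta$, then $\chi^2(P\|Q)\to0$ and weak recovery is impossible. If $nT\rho\ge4+\delta$, then detection and weak recovery are possible, in polynomial time when $T=O(\log n)$.
2. For $1\ll D\ll T$, the transition in Theorem 1(a,b) occurs at $n\rho\sqrt{TD}=4\sqrt{\mathrm e}$. For every $T$ and $D\sim\log^{1.01}n$, we have $\|L^{\le D}-1\|\to0$ whenever
$$n\rho\sqrt T\le(4\sqrt{\mathrm e}-\delta)(\log n)^{-0.505}.$$
3. If $nT\rho\to\infty$, then consistent recovery takes time $n^{O(1)}T^{O(1+1/(n^2\rho^2T))}$. This is polynomial whenever $n\rho\sqrt T\ge c$, for any constant $c>0$.

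General forms of the low-degree conjecture are false [10], so it is useful to base hardness on a specific problem.

In *noisy $q$-XOR* with bias $\varepsilon$, one sees $m$ independent samples $(I,\psi)$, with $I$ uniform in $[\ell]^q$. Under the null, $\psi$ is a uniform sign. Under the planted law there is a hidden uniform $y\in\{\pm1\}^\ell$, and $\psi$ is a sign with mean $\varepsilon y^I$, where $y^I=y_{I_1}\cdots y_{I_q}$.

**Hypothesis X.** For fixed $q\ge3$ and $\varepsilon\in(0,1)$, no polynomial-time algorithm achieves detection along a sequence with $\ell\to\infty$ and $m=o(\ell^{q/2})$.

This is the polynomial-time end of the conjectured trade-off discussed in [9], stated here for independently drawn indices.

**Theorem 3.** Let $T\asymp n^{q_2/q_1}$ for fixed positive integers $q_1,q_2$, and put $q=2q_1+q_2$. There are $\ell\asymp n^{1/q_1}$, $m\asymp n\rho\sqrt T\,\ell^{q/2}$, and a randomized polynomial-time map that sends the null and planted $q$-XOR laws to within $o(1)$ of $Q$ and $P$ in total variation.

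Under Hypothesis X, neither detection nor weak recovery is possible in polynomial time if $n\rho\sqrt T\to0$.

For these $T$, and under Hypothesis X, polynomial-time detection and recovery are therefore possible **if and only if** $\liminf n\rho\sqrt T>0$. Theorem 1 and Corollary 2 are unconditional. Theorem 1(a) is not by itself a running-time lower bound, and I have not optimized the exponent in (c).

### Method and credit

We count self-avoiding walks in which every layer is used an even number of times. Two observations give the exact constant. First, a random such sequence of layers is *spread*, in the sense used in [11], with parameter $M_D$. Second, reverse hypercontractivity [12] amplifies a very small success probability at an arbitrarily small cost in signal.

Walk counts for block models come from [13, 14, 15], and colour coding from [16]. Chaining blocks follows Li [6]. Tracking the layers of odd multiplicity is akin to the Kikuchi method [17]. The lower bound uses the overlap method of [5] and a non-recovery argument in the style of [18]. Grouping XOR variables into nodes appears in [19].

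**Notation.** Put $Y_e=(A_e-\rho)/\sqrt{\rho(1-\rho)}$. For a set $H$ of entries, write $Y^H=\prod_{e\in H}Y_e$, and similarly for other vectors. The $Y^H$ are orthonormal under $Q$. Moreover,
$$L_x:=\frac{dP_x}{dQ}=\prod_e(1+\sqrt\theta\,x_eY_e),\qquad \mathbb E_{P_x}Y_e=\sqrt\theta\,x_e,\qquad\mathbb E_{P_x}Y_e^2=1+\varepsilon'x_e,$$
where $\varepsilon'=\varepsilon(1-2\rho)/(1-\rho)\in(0,1)$.

## 2. Lower bounds

Let $S_m$ be the inner product of two independent uniform balanced vectors in $\{\pm1\}^m$.

**Lemma 4.** There are an absolute constant $C$ and numbers $\gamma_m\to1$ such that $\mathbb ES_m^d\le C\gamma_m^d\,\mathbb EB_m^d$ for all even $d$.

*Proof.* We have $\Pr(S_m=4h-m)=\binom{m/2}{h}^2/\binom m{m/2}$. With $c_j=4^{-j}\binom{2j}j\asymp(j+1)^{-1/2}$, this gives
$$\frac{\Pr(S_m=4h-m)}{\Pr(B_m=4h-m)}=\frac{c_h\,c_{m/2-h}}{c_{m/2}^2}.$$
The ratio is $O(1)$ when $|4h-m|\le m/2$, and is always $O(\sqrt m)$. Hence
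$$\mathbb ES_m^d\le C'\,\mathbb EB_m^d+C'\sqrt m\;\mathbb E\big[B_m^d;\,|B_m|>m/2\big].$$
If $d\le\sqrt m$, Hoeffding's inequality bounds the last term by $2C'm^{\sqrt m+1/2}\mathrm e^{-m/8}=O(1)$, while $\mathbb EB_m^d\ge1$. If $d>\sqrt m$, then $\sqrt m\le\gamma_m^d$ for $\gamma_m=m^{1/(2\sqrt m)}$. ∎

**Proof of Theorem 1(a).** Let $x'$ be an independent copy of $x$, and put
$$a_d=\frac{\theta^d}{d!}\,\mathbb E\langle x,x'\rangle^d=\frac{\theta^d}{d!}\sum_{e_1,\dots,e_d}(\mathbb E\,x_{e_1}\cdots x_{e_d})^2.$$
All terms are nonnegative, so
$$\|L^{\le D}-1\|^2=\sum_{1\le|H|\le D}\theta^{|H|}(\mathbb Ex^H)^2\le\sum_{d=1}^Da_d.$$

The overlap $\langle x,x'\rangle$ has the law of $\frac12(S_n^2-n)S_T$, with independent factors. By symmetry of $S_T$, we have $a_d=0$ for odd $d$.

Next, $\mathbb E(S_n^2-n)^d$ is the sum of $(\mathbb E\,\sigma_{i_1}\sigma_{j_1}\cdots\sigma_{i_d}\sigma_{j_d})^2$ over indices with $i_a\ne j_a$ for all $a$. Dropping this restriction bounds it by $\mathbb ES_n^{2d}$. Also $\mathbb EB_n^{2d}\le(2d-1)!!\,n^d\le d!\,(2n)^d$. For even $d$, Lemma 4 therefore gives
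$$a_d\le C^2\big(\gamma_n^2\gamma_T\,\lambda M_d\big)^d.\tag{2}$$

For $d\le D$, this is at most $C^2(1-\delta/2)^d$. For fixed $d$, we have $\lambda M_d\le M_d/M_D\to0$, by (1), monotonicity of $M_D$, and $D,T\to\infty$. Dominated convergence finishes the proof. ∎

**Lemma 5.** If $\lambda T\le1-\delta$, every estimator satisfies $\mathbb E_P\langle\hat\sigma,\sigma\rangle^2=O(n^{3/2})$.

*Proof.* Let $G(A)=\mathbb E_{\sigma,\tau}[L_x(A)\,\sigma\sigma^\top]$. Then
$$\mathbb E_P\langle\hat\sigma,\sigma\rangle^2=\mathbb E_Q\,\hat\sigma^\top G\hat\sigma\le n\,(\mathbb E_Q\|G\|_F^2)^{1/2}.$$
Since $\mathbb E_QL_xL_{x'}=\prod_e(1+\theta x_ex'_e)$, we have
$$\mathbb E_Q\|G\|_F^2\le\mathbb E\big[\langle\sigma,\sigma'\rangle^2\exp(\theta\langle x,x'\rangle)\big].$$
By (2), $\mathbb E\exp((1+\delta)\theta\langle x,x'\rangle)=\sum_d(1+\delta)^da_d=O(1)$. Hölder's inequality and Lemma 4 now give $\mathbb E_Q\|G\|_F^2=O(n)$. ∎

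## 3. Tools for the upper bounds

### 3.1 Spread words

A word over $[T]$ is *even* if every letter occurs an even number of times. A random word is *$M$-spread* if, for every $m$, any $m$ positions take any prescribed letters with probability at most $M^{-m}$.

**Lemma 6.** A uniform even word of length $D$ is $M_D$-spread. Hence so is a concatenation of independent copies.

*Proof.* Write $B_T=\xi_1+\dots+\xi_T$. The number of even words with letters $t_1,\dots,t_m$ in $m$ given positions is
$$\mathbb E[\xi_{t_1}\cdots\xi_{t_m}B_T^{D-m}]\le\mathbb E|B_T|^{D-m}\le M_D^{D-m}.$$
The total number of even words is $M_D^D$. ∎

### 3.2 Second moments of walk counts

Let $3\le k\le n/2$. Consider a random vertex sequence $v_0,\dots,v_k$ of one of three types, indexed by the number $b$ of *pinned* (deterministic) positions.

- $b=0$: a cycle, with $v_k=v_0$ and no other repetition.
- $b=1$: a path of distinct vertices, with $v_0$ pinned.
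- $b=2$: a path of distinct vertices, with $v_0$ and $v_k$ pinned.

In a cycle, positions $0$ and $k$ are identified. Assume that any $j$ unpinned positions take prescribed values with probability at most $n_*^{-j}$.

Let $w\in[T]^k$ be an independent $M$-spread word. Neither the sequence nor the word depends on $(x,A)$. Define
$$\Gamma=\{(\{v_{a-1},v_a\},w_a):1\le a\le k\},\qquad\pi(H)=\Pr(H\subseteq\Gamma).$$
Sums over $H$ below are restricted to $\pi(H)>0$. A connected component of the graph formed by the edges of $H$ is *free* if it contains no pinned vertex. Let $r(H)$ be the number of free components.

**Lemma 7.** Let $y,z>0$ and suppose $\beta=z/(n_*M)<1$. Then
$$\sum_{|H|<k}\pi(H)^2z^{|H|}y^{r(H)}\le(1-\beta)^{-b}\exp\Big(\frac{2yk^2\beta}{n_*(1-\beta)}\Big).$$
Also, $\sum_{|H|=k}\pi(H)^2z^k$ is at most $2k\beta^k$, $\beta^k$ and $n_*\beta^k$ for $b=0,1,2$ respectively.

*Proof.* For any function $\phi$,
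$$\sum_H\pi(H)^2\phi(H)=\mathbb E_\Gamma\sum_{H\subseteq\Gamma}\pi(H)\phi(H).$$

Let $|H|=m<k$ and $r=r(H)$. Then $H$ is a disjoint union of paths, none containing two pinned vertices. So it has $m+r$ unpinned vertices.

On the event $H\subseteq\Gamma$, the positions of the pinned components are forced. Each free component has at most $2k$ placements, given by a location and a direction. A placement of all components prescribes $m+r$ vertices and $m$ letters. Thus
$$\pi(H)z^my^r\le\beta^m(2ky/n_*)^r.$$

A proper subset of a fixed $\Gamma$ is specified by the lengths, possibly zero, of its $b$ pinned components, and by an unordered collection of $r$ pairs (start, positive length). The inner sum is therefore at most
$$(1-\beta)^{-b}\sum_{r\ge0}\frac1{r!}\Big(k\cdot\frac{2ky}{n_*}\cdot\frac\beta{1-\beta}\Big)^r.$$

For $|H|=k$, only $H=\Gamma$ contributes. In the three cases, $\pi(\Gamma)$ is at most $(n_*M)^{-k}$ times $2k$, $1$ and $n_*$ respectively. ∎

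Put $Z_e=Y_e-\sqrt\theta\,x_e$. Expanding the product gives
$$U:=\theta^{-k/2}\,\mathbb E_\Gamma[x^\Gamma Y^\Gamma]=\sum_H\pi(H)\,\theta^{-|H|/2}x^HZ^H.$$
Under each $P_x$, the $Z_e$ are independent and centred. Hence
$$\mathbb E_PU=1,\qquad\mathbb E_PU^2=\sum_H\omega(H),\qquad\omega(H):=\pi(H)^2\,\theta^{-|H|}\,\mathbb E_P(Z^H)^2.\tag{3}$$

With $\kappa=n/(n-k)$, we claim that
$$\mathbb E_P(Z^H)^2\le\begin{cases}\kappa^{|H|}&\text{if $H$ is a disjoint union of paths,}\\2\kappa^{|H|}&\text{if $H$ is a cycle.}\end{cases}\tag{4}$$
The left side is at most $\mathbb E\prod_{e\in H}(1+\varepsilon'x_e)$. Fix $\tau$ and reveal $\sigma$ one vertex at a time along each path. Given at most $k$ labels, the next label has conditional mean at most $k/(n-k)$ in absolute value. So each edge contributes a factor of at most $\kappa$. For a cycle, first bound one factor by $2$. This proves (4).

### 3.3 Reducing the degree

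**Lemma 8.** If $\lambda M_D\ge1+\delta$, there is an even $D'\le D$ with $D'=o(n)$ and $\lambda M_{D'}\ge1+\delta/2$. If $D\to\infty$, then $D'\to\infty$.

*Proof.* Let $T'=\lceil(1+\delta)/\lambda\rceil$. Then $T'\le T$ because $M_D\le T$, and $T'=o(n)$ because $n\lambda\to\infty$.

Put $d=2\lceil\sqrt{nT'}\rceil$, so that $d\to\infty$, $d=o(n)$ and $T'/d\to0$. Jensen's inequality gives
$$M_d\ge(\mathbb EB_{T'}^d)^{1/d}\ge T'2^{-T'/d}=(1-o(1))T'.$$
Take $D'=\min\{D,d\}$. ∎

### 3.4 Adding noise

Fix $\eta\in(0,1)$. Let $\mathcal N$ be the channel that replaces each entry, independently with probability $\eta$, by a fresh $\mathrm{Ber}(\rho)$ variable. It preserves $Q$. It sends $P_x$ to the law $P'_x$ with bias $(1-\eta)\varepsilon$, and so multiplies $\lambda$ by $(1-\eta)^2$. Write $\mathcal N\phi(A)$ for the mean of $\phi$ on the output, given the input $A$.

We use the following theorem of Mossel, Oleszkiewicz and Sen.

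> **Reverse hypercontractivity [12].** Let $\nu=\bigotimes_e\nu_e$ be a product probability measure on a finite space, and let $\mathcal T=\bigotimes_e\big((1-\alpha)\mathrm{Id}+\alpha\mathbb E_{\nu_e}\big)$ with $\alpha\in(0,1)$. If $s'<s<1$ and $1-\alpha\le(1-s)/(1-s')$, then $\|\mathcal T\phi\|_{L^{s'}(\nu)}\ge\|\phi\|_{L^s(\nu)}$ for every positive $\phi$.

By continuity, this extends to nonnegative $\phi\not\equiv0$ when $s>0$.

**Lemma 9.** Let $\phi:\{0,1\}^N\to[0,1]$ satisfy $\mathbb E_{P'_x}\phi\ge p>0$. Then for every $\gamma>0$,
$$P_x\big(\mathcal N\phi(A)<(\gamma p)^{4/\eta}\big)\le\gamma.$$

*Proof.* Take $\nu=P'_x$, $\alpha=\eta/2$ and $s=\eta/4$. Pointwise, $\mathrm{Ber}(\rho)\ge\nu_e/2$. So the channel on entry $e$ can be written as $\alpha\nu_e+(1-\alpha)K_e$ for a Markov kernel $K_e$.

The channel sends the $e$-th marginal of $P_x$ to $\nu_e$, so $K_e$ does too. Thus $K=\bigotimes_eK_e$ sends $P_x$ to $\nu$, and $\mathcal N\phi=K(\mathcal T\phi)$.

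We have $1-\alpha=1-2s\le(1-s)/(1+s)$. Jensen's inequality and the theorem with $s'=-s$ give
$$\mathbb E_{P_x}(\mathcal N\phi)^{-s}\le\mathbb E_\nu(\mathcal T\phi)^{-s}\le\frac1{\mathbb E_\nu\phi^s}\le\frac1p.$$
Apply Markov's inequality. ∎

## 4. Proof of Theorem 1(b)

By Lemma 8, after halving $\delta$ we may assume $D=o(n)$. Take $k=D$, a uniformly random cycle, and a uniform even word. Then $n_*=n-k$ and $M=M_D$ are admissible, and $x^\Gamma=1$. So the degree-$D$ polynomial
$$f=\theta^{-k/2}\,\mathbb E_\Gamma Y^\Gamma$$
equals $U$.

With $z=\kappa/\theta$, the ratio $\beta=\kappa^2/(\lambda M_D)$ is at most a constant less than $1$. Under $Q$, orthonormality gives $\mathbb E_Qf^2=\theta^{-k}\sum_{|H|=k}\pi(H)^2$. Lemma 7, (3) and (4) now yield
$$\mathbb E_Pf=1,\qquad\mathbb E_Qf^2\le2k\beta^k,\qquad\mathbb E_Pf^2\le\exp(O(k^2/n))+4k\beta^k.\tag{5}$$
Hence $\|L^{\le D}\|\ge\mathbb E_Pf/\|f\|\to\infty$. If $k=o(\sqrt n)$, then also $\mathbb E_P(f-1)^2\to0$.

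To construct $g$, choose $\eta$ with $(1-\eta)^2(1+\delta)>1$, and define $f$ for the reduced bias $(1-\eta)\varepsilon$. By (5) and the Paley–Zygmund inequality,
$$p:=P'(f\ge1/2)\ge\exp(-o(k)).$$
Since $f$ is invariant under permutations of nodes and of layers, $P'_x(f\ge1/2)=p$ for every $x$.

Apply $\mathcal N$ to $A$ independently $R=\lceil k(k/p)^{4/\eta}\rceil=\exp(o(k))$ times. Let $f_1,\dots,f_R$ be the resulting values of $f$. By Lemma 9 with $\gamma=1/k$, under $P$ we have $\max_jf_j\ge1/2$ with probability at least $1-1/k-\mathrm e^{-k}$.

Let $g=k\sum_jG_jf_j$, where the $G_j$ are independent standard Gaussians. Averaging over all auxiliary randomness,
$$P(|g|<1)=O(1/k),\qquad\mathbb E_Qg^2\le2k^3R\beta^k\to0.$$
Fix the auxiliary randomness so that the sum of these two quantities is at most its average. Then $g$ is a deterministic polynomial in $A$ of degree at most $D$. ∎

## 5. Proof of Theorem 1(c)

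Put $\Lambda=\min\{T^D,2^T\}$. We first obtain weak recovery with small probability, and then amplify.

### 5.1 Recovery with small probability

**Proposition 10.** Suppose $\lambda M_D\ge1+\delta$. There are a constant $c>0$ and an algorithm with running time $(n\Lambda)^{O(1)}$ with the following property. Under every $P_x$, with probability at least $\Lambda^{-O(1)}$, it outputs $u\in\{\pm1\}^n$ with $|\langle u,\sigma\rangle|\ge cn$.

*Proof.* By randomly permuting nodes and layers, it suffices to prove the bound under $P$. By Lemma 8, after halving $\delta$ we may assume $D=o(n)$. This does not increase $\Lambda$.

We will compute real numbers $F_2,\dots,F_n$. Write $\operatorname{avg}$ for the average over $i\ne1$, and put
$$X=(\operatorname{avg}\sigma_iF_i)^2,\qquad V=\operatorname{avg}F_i^2.$$

It is enough to obtain $X>a^2V$, for a constant $a>0$, with probability $\Lambda^{-O(1)}$. Indeed, on that event rescale so that $V=1$. Set to zero every $F_i$ with $|F_i|>2/a$, which changes $\operatorname{avg}\sigma_iF_i$ by at most $a/2$. Draw independent signs $u_i$ with means $aF_i/2$, and set $u_1=1$. By Hoeffding's inequality, $|\langle u,\sigma\rangle|\ge a^2n/8$ with conditional probability tending to $1$.

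**Case 1: $T^D\le2^T$ and $D\le\sqrt n$.** Let $C$ be a large integer constant. Let $k$ be the least multiple of $D$ that is at least $C\log n$, so that $k=O(\sqrt n)$.

For each $i\ne1$, fix $Ck$ disjoint classes of size $h=\lfloor(n-2)/(Ck)\rfloor$ in $[n]\setminus\{1,i\}$. Pin $v_0=1$ and $v_k=i$. Choose the interior vertices uniformly, subject to lying in distinct classes. We may take
$$n_*=(C-1)kh=(1-1/C-o(1))\,n.$$
Let $w$ be a concatenation of $k/D$ independent uniform even words of length $D$. Put $F_i=\theta^{-k/2}\mathbb E_\Gamma Y^\Gamma$.

Here $x^\Gamma=\sigma_1\sigma_i$, so $\sigma_1\sigma_iF_i$ is the variable $U$ of (3). Take $z=\kappa/\theta$. For large $C$, we have $\beta\le1/(1+\delta/2)$ and $n\beta^k\le1$. Lemma 7 and (4) give a constant $C_1$ such that
$$\mathbb E_P\,\sigma_1\sigma_iF_i=1,\qquad\mathbb E_PF_i^2\le C_1.$$
Since $X\le V$, Paley–Zygmund gives $P(X\ge1/4)\ge1/(4C_1)$. Markov's inequality gives $P(V\ge8C_1^2)\le1/(8C_1)$. Hence $X>V/(32C_1^2)$ with probability at least $1/(8C_1)$.

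We compute $F_i$ exactly by dynamic programming along the walk. A state records the position, the current vertex, the set of classes used, and the set of letters seen an odd number of times in the current block. The last set must be empty at the end of each block, so it never has more than $D/2$ elements. The number of states is at most
$$(k+1)\,n\,2^{Ck}(T+1)^{D/2}=(nT^D)^{O(1)}.$$

**Case 2: $2^T<T^D$.** Guess $\xi\in\{\pm1\}^T$ uniformly. Use the paths of Case 1 with $k=\lceil C\log n\rceil$, and take $w$ uniform in $[T]^k$. This word is $T$-spread, and $\lambda T\ge1+\delta$. Put
$$F_i=\theta^{-k/2}\,\mathbb E_\Gamma[\xi_{w_1}\cdots\xi_{w_k}Y^\Gamma].$$

The event $\xi=\tau$ has probability $2^{-T}$ and is independent of $(x,A)$. On it, $\sigma_1\sigma_iF_i$ again equals $U$, so the analysis of Case 1 applies. The dynamic program needs no parity information and takes time $(nT)^{O(1)}$.

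**Case 3: $T^D\le2^T$ and $D>\sqrt n$.** Here $T\ge D>\sqrt n$, so $n^D\le\Lambda^2$. The bound of Lemma 7 may now diverge, so we compare $\mathbb E_PV$ with $\mathbb E_PX$ directly.

Take $k=D$, a uniform path with only $v_0=1$ pinned, and a uniform even word. We may take $n_*=n-k$. Put
$$F_i=\theta^{-k/2}\,\mathbb E_\Gamma[Y^\Gamma\mid v_k=i].$$
Enumeration computes these numbers in time $(nT)^{O(k)}=\Lambda^{O(1)}$.

Since $v_k$ is uniform on $[n]\setminus\{1\}$, we have $X=U^2$. So
$$W:=\mathbb E_PX=\sum_H\omega(H)\ge1.$$
Apply (3) to each conditioned walk and use Bayes' rule. This gives
$$\mathbb E_PV=\sum_H\omega(H)\chi(H),\qquad\chi(H)=(n-1)\sum_i\Pr(v_k=i\mid H\subseteq\Gamma)^2\le n.$$

Suppose $m=|H|\le k/2$. The word is exchangeable. So, given $H\subseteq\Gamma$, the vertex sequence is uniform among those that contain the underlying graph of $H$. Such a sequence begins with the pinned component, possibly just vertex $1$. It continues with $k-m$ objects in uniform order: the free components, each uniformly oriented, and single vertices.

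Each of the $2r(H)$ ends of a free component therefore equals $v_k$ with probability $1/(2(k-m))\le1/k$. The remaining probability is spread evenly over at least $n-k-1$ vertices. Consequently
$$\chi(H)\le2+2n\,r(H)/k^2\qquad\text{when }|H|\le k/2.\tag{6}$$

Let $\zeta=1+\delta/2$, and apply Lemma 7 with $y=2$ and $z=\zeta\kappa/\theta$. Since $k^2\ge n$, we get
$$\sum_H\omega(H)\,\zeta^{|H|}\,2^{r(H)}\le\exp(O(k^2/n)).$$
Jensen's inequality for the probability weights $\omega(H)/W$, together with $W\ge1$, gives
$$\sum_H\omega(H)\,r(H)=O(k^2/n)\,W.$$
Since $\sqrt n<k=o(n)$, we also have
$$n\sum_{|H|>k/2}\omega(H)\le n\,\zeta^{-k/2}\exp(O(k^2/n))\to0.$$
With (6), these bounds yield $\mathbb E_PV\le C_2W$ for a constant $C_2$.

Thus $\mathbb E_P[X-V/(2C_2)]\ge1/2$. Since $|Y_e|\le\rho^{-1/2}$ and $\rho\ge n^{-2}$, we always have $X\le(\theta\rho)^{-k}\le n^{O(k)}$. Therefore $X>V/(2C_2)$ with probability at least $n^{-O(k)}\ge\Lambda^{-O(1)}$. ∎

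### 5.2 Amplification

**Proposition 11.** Fix $\eta,c\in(0,1)$. Suppose that, for every $x$ and at bias $(1-\eta)^2\varepsilon$, an algorithm $\mathcal B$ outputs a sign vector $u$ with $|\langle u,\sigma\rangle|\ge cn$ with probability at least $p$. Assume $\log(n/p)=o(\rho N)$.

Then $(n/p)^{O(1)}$ calls to $\mathcal B$ and $(nT/p)^{O(1)}$ further time give detection and weak recovery at bias $\varepsilon$. If $nT\rho\to\infty$, they give consistent recovery.

*Proof.* **Candidates.** Apply $\mathcal N$ to $A$ to get $A'$, and let $J$ be the set of replaced entries. Apply $\mathcal N$ to $A'$ independently $R=\lceil n(n/p)^{4/\eta}\rceil$ times, and run $\mathcal B$ on each result.

Use Lemma 9 at bias $(1-\eta)\varepsilon$, with $\gamma=1/n$ and with $\phi$ the success probability of $\mathcal B$ on a given input. It shows that, with probability tending to $1$, the list of outputs contains some $u$ with $|\langle u,\sigma\rangle|\ge cn$. Given $x$ and $J$, the list is independent of $(A_e)_{e\in J}$.

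**Validation.** For $u$ in the list and $\xi\in\{\pm1\}^T$, put
$$\Psi(u,\xi)=\frac1{\eta\varepsilon\rho N}\sum_{e=(\{i,j\},t)\in J}(A_e-\rho)\,u_iu_j\xi_t.$$
Condition on $x$, $J$ and the list. By Bernstein's inequality, $\Psi(u,\xi)$ deviates from its mean by any fixed amount with probability $\exp(-\Omega(\rho N))$. Since $n^2\rho\to\infty$, we have $T=o(\rho N)$. So there are only $R2^T=\exp(o(\rho N))$ pairs, and all deviations are $o(1)$ simultaneously, in probability.

Under $Q$ the conditional mean is zero. Under $P_x$ it is $(\eta N)^{-1}\sum_{e\in J}x_eu_iu_j\xi_t$. Write $\bar u=\langle u,\sigma\rangle/n$ and $\bar\xi=\langle\xi,\tau\rangle/T$. Apply Hoeffding's inequality to $J$, with a union bound over all $2^{n+T}=\exp(o(N))$ pairs of sign vectors. It follows that, uniformly over the list and over $\xi$,
$$\Psi(u,\xi)=\bar u^2\bar\xi+o(1)\quad\text{in probability.}$$

Let $(u,\xi)$ maximize $\Psi$. For each $u$, the best $\xi$ is found layer by layer. Under $P$, we have $|\bar u|\ge c-o(1)$ and $\bar\xi\to1$ in probability. This gives weak recovery. Comparing the maximum with $c^2/2$ gives detection.

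**Refinement.** Suppose $nT\rho\to\infty$, so that $2^{2n+T}=\exp(o(\rho N))$. By Bernstein's inequality and a union bound, uniformly over all sign vectors $u',u,\xi$,
$$\frac1{\varepsilon\rho n^2T}\sum_t\sum_{i\ne j}(A_{(\{i,j\},t)}-\rho)\,u'_iu_j\xi_t=\bar u'\,\bar u\,\bar\xi+o(1)$$
in probability. With $(u,\xi)$ as above, maximize the left side over balanced $u'$ by sorting. Comparison with $u'=\pm\sigma$ shows that $|\bar u'|\to1$ in probability. ∎

To finish Theorem 1(c), choose $\eta$ with $(1-\eta)^4(1+\delta)\ge1+\delta/2$. Proposition 10 then applies at bias $(1-\eta)^2\varepsilon$, and gives $\log(n/p)=O(\log n+T)$. This is $o(\rho N)$, because $\rho N\asymp n\lambda T\ge n$ and $\rho N/T\to\infty$. Now apply Proposition 11. ∎

**Proof of Corollary 2.** Here $\lambda\sim n\rho/4$. Part 1 follows from Theorem 1(a,c) with $D=\infty$, together with Lemma 5. Part 2 follows from Theorem 1(a,b), (1) and Stirling's formula.

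For part 3, (1) gives $M_D\ge c_0\sqrt{DT}$ for $D\le T$, with an absolute constant $c_0>0$. Let $D$ be the least even integer that is at least $4/(c_0^2\lambda^2T)$. Since $\lambda T\to\infty$, we have $D\le T$. Hence $\lambda M_D\ge2$, and Theorem 1(c) applies. Finally, $n\rho\sqrt T\ge c$ implies $nT\rho\to\infty$. ∎

## 6. Proof of Theorem 3

Put
$$\ell=\lceil\max\{n^{1/q_1},T^{1/q_2}\}\rceil,\qquad\mu=-\log(1-2\rho),\qquad m=\lceil9\mu\ell^q\rceil.$$
Then $\ell^q\asymp n^2T$, so $m\asymp n\rho\sqrt T\,\ell^{q/2}$ and $m\to\infty$.

Fix $n/2$ distinct tuples in $[\ell]^{q_1}$, and pair each with both signs. Assign these $n$ pairs to the nodes by a uniform bijection $i\mapsto(I_i,a_i)$. Independently, do the same for the layers with $T/2$ tuples in $[\ell]^{q_2}$, writing $t\mapsto(I'_t,a'_t)$. For every hidden $y$, the vectors
$$\sigma_i=a_i\,y^{I_i},\qquad\tau_t=a'_t\,y^{I'_t}$$
are independent, uniform and balanced.

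Use a $\mathrm{Poisson}(8\mu\ell^q)$ number of the samples. This number exceeds $m$ with probability $o(1)$, which is the only error in the reduction. Give each sample an independent uniform tag in $\{\pm1\}^3$.

For $i<j$, assign to the entry $e=(\{i,j\},t)$ the samples with tuple $(I_i,I_j,I'_t)$ and tag $(a_i,a_j,a'_t)$. Distinct entries receive disjoint sets of samples, with independent $\mathrm{Poisson}(\mu)$ sizes. Set $A_e=1$ exactly when $e$ receives a sample and its first sample has label $a_ia_ja'_t$.

An entry receives a sample with probability $2\rho$. Given $y$ and the bijections, the $A_e$ are therefore independent. Their means are $\rho$ under the null and $\rho(1+\varepsilon\sigma_i\sigma_j\tau_t)$ under the planted law. This proves the reduction.

If $n\rho\sqrt T\to0$, then $m=o(\ell^{q/2})$. So Hypothesis X rules out polynomial-time detection at every fixed bias.

Finally, suppose weak recovery took polynomial time at bias $\varepsilon$. After random relabelling, the algorithm succeeds with probability at least $1/2$ for every $x$. Choose $\eta$ with $\varepsilon/(1-\eta)^2<1$. Since $\log n=o(T)$ and $T=o(\rho N)$, Proposition 11 gives polynomial-time detection at bias $\varepsilon/(1-\eta)^2$. This is a contradiction. ∎
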